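\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{\textit{Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\A}{\mathsf{a}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\Bt}{\mathsf{b}^{\mathrm{tail}}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dl}{\mathsf{d}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\U}{\mathsf{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\As}[1]{\textbf{(#1)}}
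\newcommand{\Hyp}[1]{\smallskip\noindent\As{#1}}

\begin{document}

\title[A short proof of finite-particle approximations]
{A short proof of the finite-particle approximation theorems for interacting Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Kawamoto and Osada on the convergence of $N$-particle diffusions to solutions of infinite-dimensional stochastic differential equations with logarithmic interaction. Both theorems follow from one elementary proposition, in which the singular drifts are compared with a single continuous function. In the reversible case we verify its hypotheses by counting the particles that cross an annulus and by Fatou's lemma. No Dirichlet form on the configuration space is used, and the limiting logarithmic derivative is obtained along the way. The original assumptions of closability and non-collision, the tail condition on the labels, and the bounds on derivatives of the drifts are not needed.
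\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

An interacting Brownian motion is an infinite system of Brownian particles in $\R^d$ that act on one another through a pair potential $\Psi$. Its study goes back to Lang \cite{La} and Fritz \cite{Fr}. At inverse temperature $\beta$ the particles obey the infinite-dimensional stochastic differential equation (ISDE)
\begin{equation}\label{:1a}
dX^i_t=dB^i_t-\frac\beta2\sum_{j\ne i}\nabla\Psi(X^i_t-X^j_t)\,dt\qquad(i\in\N).
\end{equation}
Its finite counterpart has $N$ particles $X^{N,1},\dots,X^{N,N}$, held together by a confining potential. One starts the finite system in equilibrium and asks whether, for every $m$,
\begin{equation}\label{:1b}
(X^{N,1},\dots,X^{N,m})\longrightarrow(X^1,\dots,X^m)\quad\text{in law as }N\to\infty .
\end{equation}

For $\Psi(x)=-\log|x|$ the sum in \eqref{:1a} need not converge absolutely, and the limit equation cannot be found term by term. At the soft edge of the Gaussian ensembles, for instance, the confining force grows like $N^{1/3}$ and is cancelled by distant particles. For the Ginibre ensemble in $\R^2$ the finite system is
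\begin{equation}\label{:1c}
dX^{N,i}_t=dB^i_t-X^{N,i}_t\,dt+\sum_{j\ne i}\frac{X^{N,i}_t-X^{N,j}_t}{|X^{N,i}_t-X^{N,j}_t|^2}\,dt,
\end{equation}
while the limit solves an equation with no confining force:
\begin{equation}\label{:1d}
dX^i_t=dB^i_t+\lim_{r\to\infty}\sum_{j\ne i,\ |X^i_t-X^j_t|<r}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt .
\end{equation}

Kawamoto and Osada \cite{KO} proved two general theorems that cover such limits. The first allows non-reversible dynamics. The second, which is their main tool in applications, concerns reversible dynamics and asks essentially for convergence of the logarithmic derivatives of the equilibrium measures. Their proof truncates the drift by conditional expectations and a three-parameter family of cut-offs. It then uses derivative bounds to show that the truncated coefficients are tight as processes, and passes to the limit in It\^o's formula. The second theorem is reduced to the first by means of Dirichlet forms for labeled dynamics and the convergence theorem \cite[Theorem 45]{O12}.

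Our purpose is to prove both theorems directly. The main point is that the drifts $\B^N$ only have to be close, in time integral along the paths, to \emph{some} continuous function independent of $N$. Together with control of the particles at infinity, this gives tightness and identifies the limit (Proposition~\ref{p:31}). The first theorem (Theorem~\ref{t:21}) then follows from the triangle inequality.

For the second theorem (Theorem~\ref{t:22}) we do not pass through the first. The continuous function is explicit: it is obtained by cutting off the pair force near zero and near infinity. Fatou's lemma shows that it also approximates the limiting drift. A single estimate on crossings of an annulus prevents particles both from escaping to infinity and from arriving from there. The proof needs fewer hypotheses than \cite{KO}; Remarks~\ref{r:21} and~\ref{r:22} give the comparison.

The tools are classical. Proposition~\ref{p:31} follows Skorokhod's construction of weak solutions \cite{Sk}, with rough coefficients replaced by continuous ones as in Figalli \cite{Fi} and Trevisan \cite{Tr}. The crossing estimate is a form of Takeda's volume test \cite{Ta} and rests on the Lyons--Zheng decomposition \cite{LZ}. That decomposition is also used in \cite{KO}; see \cite{O10,OT} for related criteria for tagged particles. From \cite{KO} we take the framework and the idea of dominating a labeled particle by the Campbell measure. The formula for the limiting logarithmic derivative is due to H.~Osada \cite{O12}.

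Other approaches work under different hypotheses. In one dimension, monotonicity gives convergence for Dyson's model \cite{Ts,AL}. In \cite{KO2}, Mosco convergence is applied to particles reflected in growing balls, assuming uniqueness of the limit dynamics. For Coulomb fields, \cite{OO} reaches the $N$-particle limit through finite-domain approximations and uniqueness. Recently S.~Osada \cite{SO} constructed weak solutions from the logarithmic derivative without assuming closability or non-collision. That construction uses Dirichlet forms for the infinite system rather than convergence of finite-particle dynamics.

Section~\ref{s:2} contains the statements. Theorem~\ref{t:21} is proved in Section~\ref{s:3}, and Theorem~\ref{t:22} in Section~\ref{s:4}. Section~\ref{s:5} returns to the examples.

\section{Set up and the main theorems}\label{s:2}

\subsection{Configuration spaces and Campbell measures}\label{s:21}

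Let $S\subset\R^d$ be the closure of its connected interior $S_{\mathrm{int}}$, with $\partial S$ Lebesgue-null, and put $S_r=\{x\in S;\,|x|\le r\}$. We write $\cS$ for the Polish space of locally finite point measures $\s=\sum_i\delta_{s_i}$ on $S$ with the vague topology, and $\langle h,\s\rangle=\sum_ih(s_i)$. We use three standard properties of this topology \cite{Ka}.
\begin{itemize}
\item[(a)] Each set $\{\s;\,\s(S_r)\le m\}$ is open.
\item[(b)] Each set $\{\s;\,\s(S_r)\le m_r\text{ for all }r\in\N\}$ is relatively compact.
\item[(c)] If $\s^n\to\s$ and $\s$ has no atom on $\{|x|=r\}$, then for large $n$ the atoms of $\s^n$ in $S_r$ can be numbered so that they converge to those of $\s$ in $S_r$.
\end{itemize}

A point process is a probability measure $\mu$ on $\cS$. Its correlation function $\rho^n$ is the Lebesgue density of its $n$-th factorial moment measure. Its reduced Campbell measure $\mu^{[1]}$ on $S\times\cS$ is defined by
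\begin{equation}\label{:camp}
\int F\,d\mu^{[1]}=\int\sum_iF(s_i,\s-\delta_{s_i})\,\mu(d\s)\qquad(F\ge0).
\end{equation}
A label is a measurable enumeration $\ell(\s)=(\ell(\s)_i)_i$ of the atoms of $\mu$-a.e.\ $\s$.

\subsection{Finite-particle approximations (general case)}\label{s:22}

Let $\mu^N$ be a point process with exactly $N$ points, and $\mu$ one with infinitely many points. Let $\rho^{N,n},\rho^n$ be their correlation functions and $\ell_N,\ell$ their labels. Hypotheses are named as in \cite{KO}, and a prime marks a weakened form.

\Hyp{H1$'$} For all $n,r\in\N$, the functions $\rho^{N,n}$ are bounded on $S_r^n$ uniformly in $N$, and converge to $\rho^n$ uniformly there.

\Hyp{H2} For every $m$, the law of $(\ell_N(\s)_i)_{i\le m}$ under $\mu^N$ converges weakly to the law of $(\ell(\s)_i)_{i\le m}$ under $\mu$.
\smallskip

For $\X^N=(X^{N,i})_{i\le N}$ we denote the unlabeled configuration, and a particle together with its environment, by
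\[
\U^N_t=\sum_{j\le N}\delta_{X^{N,j}_t},\qquad Z^{N,i}_t=\bigl(X^{N,i}_t,\ \U^N_t-\delta_{X^{N,i}_t}\bigr).
\]
For $\X=(X^i)_{i\in\N}$ we define $\U_t$ and $Z^i_t$ in the same way. Given measurable $\sigma^N:S\times\cS\to\R^{d\times d}$ and $\B^N:S\times\cS\to\R^d$, consider
\begin{equation}\label{:sde}
dX^{N,i}_t=\sigma^N(Z^{N,i}_t)\,dB^{N,i}_t+\B^N(Z^{N,i}_t)\,dt\qquad(1\le i\le N).
\end{equation}
As usual, solutions are considered up to the time at which a particle explodes or reaches $\partial S$.

\Hyp{H3} For $\mu^N\circ\ell_N^{-1}$-a.e.\ starting point, \eqref{:sde} has a solution, which is unique in law, does not explode and does not reach $\partial S$.

\Hyp{H4} The $\sigma^N$ are continuous, uniformly bounded, and converge to $\sigma$ uniformly on each $S_r\times\cS$. The matrices $\A^N=\sigma^N\,{}^t\sigma^N$ are uniformly elliptic on each $S_r\times\cS$ and have bounded derivatives in $x$.
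\smallskip

We put $\A=\sigma\,{}^t\sigma$ and let $\kappa$ bound the operator norms of all $\A^N$. From now on $\X^N$ is the solution with initial law $\mu^N\circ\ell_N^{-1}$. Time runs over $[0,T]$ or over $[0,\infty)$. In the second case, conditions involving $T$ are imposed for every $T\in\N$. To regard $\X^N$ as an $S^\N$-valued process we append constant coordinates, which are not counted as particles. Convergence in law of $\X^N$ then means \eqref{:1b} for all $m$.

Let $\cc:S\times\cS\to\R^d$ be measurable. A continuous process $\X$ \emph{solves the ISDE with coefficients} $(\sigma,\cc)$ if it is adapted to a filtration carrying independent Brownian motions $\BB=(B^i)_{i\in\N}$ and, almost surely, for all $i$ and $t$, we have $\U_t\in\cS$ and
\begin{equation}\label{:isde}
X^i_t=X^i_0+\int_0^t\sigma(Z^i_u)\,dB^i_u+\int_0^t\cc(Z^i_u)\,du,
\end{equation}
the last integral being absolutely convergent.

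Let $\|\cdot\|$ be the supremum norm on $[0,T]$. Let $\LL^N_r$ be the largest $j\le N$ such that $X^{N,j}$ visits $S_r$ during $[0,T]$, or $0$ if there is none. For $i,r\in\N$ we measure a function $F$ on $S\times\cS$ by the subadditive quantity
\[
D^N_{i,r}(F)=E\Bigl[1\wedge\int_0^T1_{S_r}(X^{N,i}_t)\,|F(Z^{N,i}_t)|\,dt\Bigr].
\]
For a limit point $\X$ of $\{\X^N\}$ we define $D_{i,r}(F)$ likewise. The next hypotheses are imposed for all $i,r\in\N$. Those involving $D_{i,r}$ concern the limit point under consideration and play no role in tightness.

\Hyp{I1$'$} The sequences of real random variables $\{\|X^{N,i}\|\}_N$ and $\{\LL^N_r\}_N$ are tight.

\Hyp{I3$'$} For integers $s>r$ and $p\ge1$ there are measurable functions $\B^N_{r,s}$, $\B_{r,s}$, $\B_{r,s,p}$ and continuous functions $\B^N_{r,s,p}$ with the following properties. As $N\to\infty$, $\B^N_{r,s,p}\to\B_{r,s,p}$ uniformly on $S\times\{\y;\,\y(S_r)=m\}$ for each $m\ge0$. Moreover,
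\[
\lim_{p\to\infty}\limsup_{N\to\infty}D^N_{i,r}(\B^N_{r,s}-\B^N_{r,s,p})=0,\qquad
\lim_{p\to\infty}D_{i,r}(\B_{r,s}-\B_{r,s,p})=0 .
\]

\Hyp{I4$'$} There is $\Bt\in C(S;\R^d)$, independent of $i$ and $r$, such that
\[
\lim_{s\to\infty}\limsup_{N\to\infty}D^N_{i,r}(\B^N-\B^N_{r,s}-\Bt)=0 .
\]

\Hyp{I5$'$} There is a measurable $\B$, independent of $i$ and $r$, such that
\[
\lim_{s\to\infty}D_{i,r}(\B-\B_{r,s})=0 .
\]

\begin{thm}\label{t:21}
Assume \As{H2}--\As{H4}, \As{I1$'$} and \As{I3$'$}--\As{I5$'$}. Then $\{\X^N\}$ is tight in $C([0,T];S^\N)$, and every limit point solves the ISDE with coefficients $(\sigma,\B+\Bt)$.
\end{thm}

\begin{rem}\label{r:21}
This contains \cite[Theorem 2.1]{KO}. Condition \As{I1$'$} is their (I1) without the fourth moment bound on increments. Their (I3)--(I5) concern a particular choice of the functions above. They include the uniform convergence in \As{I3$'$}, and the four displayed limits with $E\int_0^T|F|^{\hat p}dt$, $\hat p>1$, in place of $D^N_{i,r}(F)$ and $D_{i,r}(F)$. These limits imply ours by H\"older's inequality. We do not use (H1), (I2), or the gradient bound in (I3). For their construction of $\B$, see Remark~\ref{r:42}.
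\end{rem}

\subsection{Finite-particle approximations (reversible case)}\label{s:23}

We write
\[
\|F\|_{N,r}=\int_{S_r\times\cS}|F|\,d\mu^{N,[1]},\qquad \|F\|_r=\int_{S_r\times\cS}|F|\,d\mu^{[1]} .
\]
The seminorms $\|\cdot\|_r$ define $L^1_{\mathrm{loc}}(\mu^{[1]})$. Let $\mathcal D_\circ$ consist of the bounded functions on $\cS$ that are smooth in the particle positions and depend only on the particles in some compact set. They are continuous by (c).

\begin{dfn}
The \emph{logarithmic derivative} of $\mu$ is the $\R^d$-valued function $\dl^\mu\in L^1_{\mathrm{loc}}(\mu^{[1]})$, unique if it exists, for which
\begin{equation}\label{:ibp}
\int(\dl^\mu\varphi+\nabla_x\varphi)\,d\mu^{[1]}=0\qquad\text{for all }\varphi\in C_0^\infty(S)\otimes\mathcal D_\circ .
\end{equation}
\end{dfn}

Let $\dv\A$ be the vector with components $\sum_l\partial\A_{kl}/\partial x_l$.

\Hyp{J1} The process $\mu^N$ has a logarithmic derivative $\dl^N$, and $\B^N=\frac12(\dv\A^N+\A^N\dl^N)$. The functions $\dv\A^N$ are continuous and tend to $\dv\A$ uniformly on each $S_r\times\cS$.
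\smallskip

For $s\in\N$ let $\chi_s:\R^d\to[0,1]$ be smooth, equal to $1$ for $|x|\le s$ and to $0$ for $|x|\ge s+1$. Given measurable $\R^d$-valued functions $u^N,u$ on $S$ and $v^N,v,g^N,g$ on $S^2$, put
\[
v_s(x)=\int_S\chi_s(x-y)v(x,y)\,dy,\qquad
\mathsf g_s(x,\y)=v_s(x)+\sum_j\chi_s(x-y_j)g(x,y_j),
\]
where $\y=\sum_j\delta_{y_j}$. Define $v^N_s$ and $\mathsf g^N_s$ likewise, and define the remainder $\mathsf w^N_s$ by
\[
\dl^N=u^N+\mathsf g^N_s+\mathsf w^N_s .
\]

\Hyp{J2$'$} These functions can be chosen so that the following conditions hold.
\begin{itemize}
\item[(1)] For each $s$, the functions $u$ and $v_s$ are continuous, and $u^N\to u$ and $v^N_s\to v_s$ locally uniformly.
\item[(2)] The function $g$ is continuous off the diagonal, and $g^N\to g$ uniformly on $\{|x-y|\ge\delta\}$ for each $\delta>0$. For each $r$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\int_{x\in S_r,\,|x-y|\le\delta}|g^N(x,y)|\,\rho^{N,2}(x,y)\,dx\,dy=0 .
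\]
\item[(3)] There is $w\in C(S;\R^d)$ such that, for each $r$,
\[
\ep_{r,s}:=\limsup_{N\to\infty}\|\mathsf w^N_s-w\|_{N,r}\longrightarrow0\qquad(s\to\infty).
\]
\end{itemize}

\Hyp{J5$'$} $\displaystyle\liminf_{R\to\infty}R^{-2}\log\int_{S_R}\rho^1(x)\,dx=0$.
\smallskip

The limit equation will be
\begin{equation}\label{:lim}
dX^i_t=\sigma(Z^i_t)\,dB^i_t+\tfrac12\bigl(\dv\A+\A\,\dl^\mu\bigr)(Z^i_t)\,dt\qquad(i\in\N).
\end{equation}

\Hyp{J6} Among solutions of \eqref{:lim} such that the law of every $\U_t$ is absolutely continuous with respect to $\mu$, the initial law determines the law of the solution.

\begin{thm}\label{t:22}
Assume \As{H1$'$}, \As{H2}--\As{H4}, \As{J1}, \As{J2$'$} and \As{J5$'$}. Then $\mu$ has the logarithmic derivative
\begin{equation}\label{:dmu}
\dl^\mu=\lim_{s\to\infty}(u+w+\mathsf g_s)\quad\text{in }L^1_{\mathrm{loc}}(\mu^{[1]}).
\end{equation}
The sequence $\{\X^N\}$ is tight in $C([0,\infty);S^\N)$. Every limit point $\X$ solves \eqref{:lim} with initial law $\mu\circ\ell^{-1}$, and $\U_t$ has law $\mu$ for all $t$. If \As{J6} also holds, then \eqref{:1b} holds in $C([0,\infty);S^m)$ for every $m$.
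\end{thm}

\begin{rem}\label{r:22}
This contains \cite[Theorem 2.2]{KO}. Their (H1) is \As{H1$'$} with a bound on the growth in $n$. Their (J2) also requires convergence of derivatives. It states the two integral conditions with a power $\hat p>1$, and the first of them with the Palm density $\rho^{N,2}(x,y)/\rho^{N,1}(x)$ in place of $\rho^{N,2}$. H\"older's inequality and \As{H1$'$} therefore give \As{J2$'$}. The first half of their (J5) says that, for some $Q>0$ and all $R>0$,
\[
\liminf_{r\to\infty}\ \mathrm{Erf}\Bigl(\frac r{\sqrt{(r+R)Q}}\Bigr)\sup_N\int_{S_{r+R}}\rho^{N,1}dx=0,
\]
where $\mathrm{Erf}$ is the standard Gaussian tail. Since $\mathrm{Erf}(t)\ge ce^{-t^2}$, this gives $\int_{S_r}\rho^1dx\le e^{r/Q}$ for arbitrarily large $r$, and hence \As{J5$'$}. We do not use closability (J3), the capacity condition (J4), or the second half of (J5), which restricts the labels.
\end{rem}

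\section{Proof of Theorem \ref{t:21}}\label{s:3}

Both theorems rest on the following proposition. The infima in it are taken over all continuous $f:S\times\cS\to\R^d$.

\begin{prop}\label{p:31}
Assume \As{H2}--\As{H4}, \As{I1$'$}, and
\begin{equation}\label{:3a}
\inf_f\ \limsup_{N\to\infty}D^N_{i,r}(\B^N-f)=0\qquad(i,r\in\N).
\end{equation}
\begin{itemize}
\item[(1)] The sequence $\{\X^N\}$ is tight. For every limit point $\X$, the process $\U$ is $\cS$-valued, and $\U^N_t\to\U_t$ in law along a subsequence.
\item[(2)] A limit point solves the ISDE with coefficients $(\sigma,\cc)$ provided that
\begin{equation}\label{:3b}
\inf_f\Bigl\{\limsup_{N\to\infty}D^N_{i,r}(\B^N-f)+D_{i,r}(\cc-f)\Bigr\}=0\qquad(i,r\in\N).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Fix $i$ and $T$. Write $Z^N=Z^{N,i}$ and $A^N_t=\int_0^t\B^N(Z^N_u)\,du$. Given $\ep>0$, choose $r$ with $\sup_NP(\|X^{N,i}\|>r)\le\ep$. Then choose a continuous $f$ with $\limsup_ND^N_{i,r}(\B^N-f)\le\ep$. This gives
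\begin{equation}\label{:3c}
\limsup_{N\to\infty}E\Bigl[1\wedge\Bigl\|A^N-\int_0^\cdot f(Z^N_u)\,du\Bigr\|\Bigr]\le2\ep .
\end{equation}

\emph{Tightness.} We have $\U^N_t(S_q)\le\LL^N_q$ for $q\in\N$ and $t\le T$. By \As{I1$'$} and (b), outside an event of arbitrarily small probability, the path $Z^N$ stays in a compact set independent of $N$. Hence the Lipschitz constants $\|f(Z^N)\|$ of the integrals in \eqref{:3c} form a tight sequence. The modulus of continuity $\omega_\delta$ on $[0,T]$ therefore satisfies
\[
\lim_{\delta\to0}\limsup_{N\to\infty}E[1\wedge\omega_\delta(A^N)]\le4\ep .
\]
As $\ep$ is arbitrary, $\{A^N\}$ is tight. The initial values $X^{N,i}_0$ are tight by \As{H2}. The stochastic integrals in \eqref{:sde} are tight by Kolmogorov's criterion, because the $\sigma^N$ are uniformly bounded. Thus each coordinate of $\X^N$ is tight, and so is $\X^N$.

\emph{Convergence of the environment.} Let $\X$ be a limit point. Extend $(B^{N,j})_{j\le N}$ to an infinite sequence $\BB^N$ by independent Brownian motions. Pass to a subsequence and apply Skorokhod's representation theorem jointly to $\X^N$, $\BB^N$ and the countably many variables $\LL^N_q$. We may then assume that, almost surely,
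\[
(\X^N,\BB^N)\to(\X,\BB),\qquad L_q:=\sup_N\LL^N_q<\infty\quad(q\in\N).
\]
Equation \eqref{:sde} still holds, since it is a property of the joint law of $(\X^N,\BB^N)$. For $j>L_q$, neither the particles $X^{N,j}$ nor their limit $X^j$ enter $\{|x|<q\}$ during $[0,T]$. Thus a fixed finite set of labels accounts for all particles in a given ball. It follows that $Z=Z^i$ is a continuous path in $S\times\cS$, and that $\U^N_{t_N}\to\U_t$ and $Z^N_{t_N}\to Z_t$ whenever $t_N\to t$. This proves (1). It also shows that, almost surely and uniformly on $[0,T]$,
\begin{equation}\label{:3d}
f(Z^N)\to f(Z),\qquad H^N:=\sigma^N(Z^N)\to H:=\sigma(Z).
\end{equation}

\emph{The limit equation.} The increments of $\BB^N$ after time $t$ are independent of $(\X^N,\BB^N)$ up to time $t$. Independence passes to the limit, so $\BB$ is a Brownian motion for the filtration of $(\X,\BB)$. Put $u_n=\lfloor nu\rfloor/n$. For fixed $n$, the finite sums $\int_0^tH^N_{u_n}dB^{N,i}_u$ converge almost surely to $\int_0^tH_{u_n}dB^i_u$. By It\^o's isometry and bounded convergence,
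\[
\lim_{N\to\infty}E\Bigl|\int_0^t(H^N_u-H^N_{u_n})\,dB^{N,i}_u\Bigr|^2
=E\Bigl|\int_0^t(H_u-H_{u_n})\,dB^i_u\Bigr|^2,
\]
and the right-hand side tends to $0$ as $n\to\infty$. Consequently
\[
A^N_t\longrightarrow A_t:=X^i_t-X^i_0-\int_0^t\sigma(Z_u)\,dB^i_u\quad\text{in probability}.
\]
Under \eqref{:3b} we can choose $f$ so that also $D_{i,r}(\cc-f)\le\ep$. Moreover $P(\|X^i\|>r)\le\ep$, by the portmanteau theorem. With \eqref{:3c} and \eqref{:3d} we obtain, for $t\le T$,
\[
E\Bigl[1\wedge\Bigl|A_t-\int_0^tf(Z_u)\,du\Bigr|\Bigr]\le2\ep,\qquad
E\Bigl[1\wedge\int_0^T|\cc-f|(Z_u)\,du\Bigr]\le2\ep .
\]
Here $\ep$ is arbitrary and $f(Z)$ is a continuous path. So the second bound gives $\int_0^T|\cc(Z_u)|\,du<\infty$ a.s., and the two bounds together give $A_t=\int_0^t\cc(Z_u)\,du$ a.s. Both sides are continuous in $t$, which proves \eqref{:isde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:21}]
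By (a) and \As{I3$'$}, $\B_{r,s,p}$ is a locally uniform limit of continuous functions. Hence $f=\B_{r,s,p}+\Bt$ is continuous. For every $m$,
\[
D^N_{i,r}(\B^N_{r,s,p}-\B_{r,s,p})\le P(\LL^N_r>m)+T\sup_{x\in S,\ \y(S_r)\le m}|\B^N_{r,s,p}-\B_{r,s,p}|(x,\y),
\]
so the left-hand side tends to $0$ as $N\to\infty$. Now write
\begin{align*}
\B^N-f&=(\B^N-\B^N_{r,s}-\Bt)+(\B^N_{r,s}-\B^N_{r,s,p})+(\B^N_{r,s,p}-\B_{r,s,p}),\\
\B+\Bt-f&=(\B-\B_{r,s})+(\B_{r,s}-\B_{r,s,p}).
\end{align*}
Take $s$ large and then $p$ large. The first line gives \eqref{:3a}, and both lines give \eqref{:3b} with $\cc=\B+\Bt$. Proposition~\ref{p:31} applies.
\end{proof}

\section{Proof of Theorem \ref{t:22}}\label{s:4}

We check the hypotheses of Proposition~\ref{p:31} under the assumptions of Theorem~\ref{t:22}. For fixed $N$, let $\Y=(Y^1,\dots,Y^N)$ be $\X^N$ with its labels permuted uniformly at random, independently of the motion. Then $\Y$ is exchangeable and also solves \eqref{:sde}. With $z_i(\mathbf x)=(x_i,\sum_{j\ne i}\delta_{x_j})$, the generator of this equation is
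\[
\GG=\sum_{i=1}^N\Bigl\{\tfrac12\operatorname{tr}\bigl((\A^N\circ z_i)\nabla_i^2\bigr)+(\B^N\circ z_i)\cdot\nabla_i\Bigr\}.
\]

\begin{lem}\label{l:41}
For every $T$, the processes $(\Y_t)_{t\le T}$ and $(\Y_{T-t})_{t\le T}$ have the same law. In particular, $\U^N_t$ has law $\mu^N$ for all $t$.
\end{lem}

This is the usual reversibility of a finite-dimensional distorted Brownian motion, which \cite{KO} treats as known. For completeness we prove it at the end of the section.

Let $C^N_R$ be the event that some particle of $\X^N$ visits both $S_{R/2}$ and $S\setminus S_R$ during $[0,T]$, in either order.

\begin{lem}\label{l:42}
With $\theta=81\kappa T/R^2$, we have
\[
P(C^N_R)\le4\theta\,e^{-1/(2\theta)}\int_{S_R}\rho^{N,1}(x)\,dx .
\]
\end{lem}

\begin{proof}
Choose a smooth $h$ on $\R^d$ with $h=4$ for $|x|\le R/2$, $h=0$ for $|x|\ge R$, and $|\nabla h|\le9/R$. Put $\phi(\mathbf x)=h(x_1)$. By It\^o's formula,
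\[
M_t=\phi(\Y_t)-\phi(\Y_0)-\int_0^t\GG\phi(\Y_u)\,du
\]
is a continuous martingale with $d\langle M\rangle_t\le81\kappa R^{-2}1_{S_R}(Y^1_t)\,dt$. The density of $Y^1_t$ is $\rho^{N,1}/N$, so
\[
\langle M\rangle_T\le\theta,\qquad E\langle M\rangle_T\le\frac\theta N\int_{S_R}\rho^{N,1}dx .
\]
Let $\tau$ be the first time at which $|M|=1$. Then $P(\tau\le T)\le EM_{\tau\wedge T}^2\le E\langle M\rangle_T$. Given the past at $\tau$, the probability that $M$ moves a further distance $1$ by time $T$ is at most $2e^{-1/(2\theta)}$, by the exponential martingale inequality. Hence
\begin{equation}\label{:4a}
P(\|M\|\ge2)\le\frac{2\theta}N\,e^{-1/(2\theta)}\int_{S_R}\rho^{N,1}dx .
\end{equation}
Let $\hat M$ be the same functional of the reversed path $\Y_{T-\cdot}$. It has the law of $M$ by Lemma~\ref{l:41}. The integrals of $\GG\phi$ cancel in the Lyons--Zheng identity
\[
2\{h(Y^1_t)-h(Y^1_u)\}=M_t-M_u+\hat M_{T-t}-\hat M_{T-u}.
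\]
If $Y^1$ visits both sets, the left-hand side equals $8$ for some $t,u$. This forces $\|M\|\ge2$ or $\|\hat M\|\ge2$. Apply \eqref{:4a} to both martingales and sum over the $N$ exchangeable particles.
\end{proof}

\begin{rem}
The labeled law $\mu^N\circ\ell_N^{-1}$ is in general not reversible. We could use time reversal above because the event $C^N_R$ does not depend on the labels.
\end{rem}

\begin{lem}\label{l:43}
Condition \As{I1$'$} holds, and $\mu^N\to\mu$ weakly.
\end{lem}

\begin{proof}
Lemma~\ref{l:42}, \As{H1$'$} and \As{J5$'$} give
\begin{equation}\label{:4b}
\liminf_{R\to\infty}\limsup_{N\to\infty}P(C^N_R)=0 .
\end{equation}
Let $G^N_{R,L}$ be the event that a particle with label $j>L$ starts in $S_R$. Take a continuous $h\ge1_{S_R}$ with compact support. By \As{H1$'$} and \As{H2}, as $N\to\infty$,
\[
P(G^N_{R,L})\le\int h\rho^{N,1}dx-\sum_{j\le L}Eh(X^{N,j}_0)\longrightarrow\sum_{j>L}\int h(\ell(\s)_j)\,\mu(d\s).
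\]
The limit is the tail of a series with finite sum $\int h\rho^1dx$. Therefore
\begin{equation}\label{:4c}
\lim_{L\to\infty}\limsup_{N\to\infty}P(G^N_{R,L})=0 .
\end{equation}
For $R\ge2r$ we have
\[
\{\|X^{N,i}\|>R\}\subset C^N_R\cup\{|X^{N,i}_0|>R/2\},\qquad
\{\LL^N_r>L\}\subset C^N_R\cup G^N_{R,L}.
\]
So \As{I1$'$} follows from \As{H2}, \eqref{:4b} and \eqref{:4c}.

If $h$ is continuous and supported in $S_R$, then $\langle h,\U^N_0\rangle=\sum_{j\le L}h(X^{N,j}_0)$ outside $G^N_{R,L}$, for $N\ge L$. By \As{H2} and \eqref{:4c}, $\langle h,\U^N_0\rangle$ converges in law to $\langle h,\s\rangle$ under $\mu$. This characterizes weak convergence of point processes \cite{Ka}.
\end{proof}

We turn to the drift. Let $\CC$ be the class of continuous functions $F$ on $S\times\cS$ such that, for each $r$, there is an $R$ with $|F(x,\y)|\le R(1+\y(S_R))$ on $S_r\times\cS$. For $\R^d$-valued $f\in\CC$ put
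\[
e_r(f)=\limsup_{N\to\infty}\|\dl^N-f\|_{N,r}.
\]

\begin{lem}\label{l:44}
The limit \eqref{:dmu} exists and is the logarithmic derivative of $\mu$. For each $r$,
\begin{equation}\label{:4d}
\inf_{f\in\CC}e_r(f)=0,\qquad\|\dl^\mu-f\|_r\le e_r(f)\quad(f\in\CC).
\end{equation}
\end{lem}

\begin{proof}
For $F\in\CC$, consider the function $\s\mapsto\sum_{s_i\in S_r}F(s_i,\s-\delta_{s_i})$. By (c) it is continuous at every $\s$ with no atom on $\{|x|=r\}$, hence $\mu$-a.e. By \As{H1$'$} its $L^2(\mu^N)$-norms are bounded. So Lemma~\ref{l:43} and \eqref{:camp} give
\begin{equation}\label{:4e}
\lim_{N\to\infty}\int_{S_r\times\cS}F\,d\mu^{N,[1]}=\int_{S_r\times\cS}F\,d\mu^{[1]}.
\end{equation}
Taking $F=|f-f'|$, we obtain
\begin{equation}\label{:4f}
\|f-f'\|_r\le e_r(f)+e_r(f')\qquad(f,f'\in\CC).
\end{equation}

Let $\eta_\delta:\R^d\to[0,1]$ be continuous, equal to $0$ for $|x|\le\delta/2$ and to $1$ for $|x|\ge\delta$. The function
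\[
f_{s,\delta}(x,\y)=u(x)+w(x)+v_s(x)+\sum_j(\chi_s\eta_\delta)(x-y_j)\,g(x,y_j)
\]
belongs to $\CC$. With the arguments suppressed,
\begin{align*}
\dl^N-f_{s,\delta}={}&(u^N-u)+(v^N_s-v_s)+\sum_j\chi_s\eta_\delta\,(g^N-g)\\
&+\sum_j\chi_s(1-\eta_\delta)\,g^N+(\mathsf w^N_s-w).
\end{align*}
The first three terms tend to $0$ in $\|\cdot\|_{N,r}$, by uniform convergence and \As{H1$'$}. The norm of the fourth is at most the integral in \As{J2$'$}(2). Thus $\limsup_{\delta\to0}e_r(f_{s,\delta})\le\ep_{r,s}$, which proves the first part of \eqref{:4d}.

As $\delta\to0$, we have $f_{s,\delta}\to\dl_s:=u+w+\mathsf g_s$ wherever $x$ is not an atom of $\y$. This holds $\mu^{[1]}$-a.e., because $\mu$ has a two-point correlation function. Apply Fatou's lemma to \eqref{:4f}, first with $f'=f_{s,\delta}$ and then with $f=f_{s',\delta}$. We get
\[
\|f-\dl_s\|_r\le e_r(f)+\ep_{r,s},\qquad\|\dl_{s'}-\dl_s\|_r\le\ep_{r,s'}+\ep_{r,s}.
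\]
Hence $\dl_s$ converges in $L^1_{\mathrm{loc}}(\mu^{[1]})$, and its limit $\dl^\mu$ satisfies the second part of \eqref{:4d}.

Finally, let $\varphi\in C_0^\infty(S)\otimes\mathcal D_\circ$ be supported in $S_r\times\cS$. Apply \eqref{:4e} to $F=f\varphi+\nabla_x\varphi$ with $f\in\CC$, and use \eqref{:ibp} for $\mu^N$. This yields
\[
\Bigl|\int(\dl^\mu\varphi+\nabla_x\varphi)\,d\mu^{[1]}\Bigr|\le2\,e_r(f)\sup|\varphi| .
\]
Taking the infimum over $f$ proves \eqref{:ibp} for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:22}]
Put $\cc=\frac12(\dv\A+\A\,\dl^\mu)$. For $f\in\CC$, the function $\tilde f=\frac12(\dv\A+\A f)$ is continuous, and
\[
2(\B^N-\tilde f)=(\dv\A^N-\dv\A)+(\A^N-\A)f+\A^N(\dl^N-f).
\]
The first two terms tend to $0$ in $\|\cdot\|_{N,r}$, by \As{J1}, \As{H4} and \eqref{:4e}. Since $\U^N_t$ has law $\mu^N$, formula \eqref{:camp} shows that the law of $Z^{N,i}_t$ is dominated by $\mu^{N,[1]}$. Therefore
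\[
\limsup_{N\to\infty}D^N_{i,r}(\B^N-\tilde f)\le T\limsup_{N\to\infty}\|\B^N-\tilde f\|_{N,r}\le\tfrac12\kappa T\,e_r(f).
\]
By Lemmas~\ref{l:43} and~\ref{l:44}, Proposition~\ref{p:31}(1) applies. So $\{\X^N\}$ is tight, and for every limit point the law of $\U_t$ is $\lim_N\mu^N=\mu$. The same domination now gives
\[
D_{i,r}(\cc-\tilde f)\le T\|\cc-\tilde f\|_r\le\tfrac12\kappa T\,e_r(f).
\]
Thus \eqref{:3b} holds, and the limit point solves \eqref{:lim}. Its initial law is $\mu\circ\ell^{-1}$ by \As{H2}. Because every $\U_t$ has law $\mu$, condition \As{J6} leaves only one possible limit law, and then the whole sequence converges.
\end{proof}

It remains to supply the finite-dimensional fact used above.

\begin{proof}[Proof of Lemma \ref{l:41}]
Let $O=(S_{\mathrm{int}})^N$. The law of $\Y_0$ is $\nu=\varrho\,d\mathbf x$ with $\varrho=\rho^{N,N}/N!$, and $\mu^{N,[1]}=N\,\nu\circ z_1^{-1}$. Test \eqref{:ibp} for $\mu^N$ with $\varphi(x)e^{-\langle h,\y\rangle}$, where $\varphi\in C_0^\infty(S_{\mathrm{int}})$ and $0\le h\in C_0^\infty(\R^d)$. Laplace functionals determine finite signed measures on $\cS$. So the second factor can be replaced by any bounded measurable function of $\y$, and then, by symmetry, of $(x_2,\dots,x_N)$. Hence $\varrho\in W^{1,1}_{\mathrm{loc}}(O)$ and $\nabla_i\varrho=(\dl^N\circ z_i)\varrho$. By \As{J1}, for $\phi,\psi\in C_0^\infty(O)$,
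\begin{equation}\label{:4g}
\mathcal E(\phi,\psi):=\frac12\sum_i\int(\A^N\circ z_i)\nabla_i\phi\cdot\nabla_i\psi\,d\nu=-\int\psi\,\GG\phi\,d\nu,
\end{equation}
where $\GG\phi\in L^1(\nu)$.

Let $\partial$ be a coordinate derivative. A version of $\varrho$ is continuous along almost every line in that direction. Suppose that $\phi_n\to0$ and $\partial\phi_n\to\xi$ in $L^2_{\mathrm{loc}}(\nu)$. Along a subsequence, the same holds in $L^2_{\mathrm{loc}}$ of the open part $\{\varrho>0\}$ of almost every such line, so $\xi=0$ $\nu$-a.e. By ellipticity, $\mathcal E$ is therefore closable on $L^2(\nu)$. Its closure is a regular, strongly local Dirichlet form on the support of $\nu$ in $O$ \cite[Section 3.1]{FOT}. Such a form is associated with a $\nu$-symmetric diffusion $\Y'$ that can die only by leaving every compact set \cite[Theorems 7.2.2 and 4.5.3]{FOT}. Start $\Y'$ from $\nu$, and let $P_t$ be its semigroup.

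By truncation, \eqref{:4g} extends to bounded $\psi$ in the domain of the form. Take $\psi=P_u\psi_0$ with $\psi_0$ bounded and measurable, and integrate over $0<u<t$. This gives $P_t\phi-\phi=\int_0^tP_u\GG\phi\,du$ $\nu$-a.e. By the Markov property, $\phi(\Y'_t)-\int_0^t\GG\phi(\Y'_u)\,du$ is a martingale for every $\phi\in C_0^\infty(O)$. By the equivalence of martingale problems and weak solutions \cite[Section 5.4]{KS}, $\Y'$ solves \eqref{:sde} up to its lifetime.

Equation \eqref{:sde} is invariant under permutations, so \As{H3} holds for $\nu$-a.e.\ starting point. Hence $\Y'$ has infinite lifetime and the same law as $\Y$. A conservative $\nu$-symmetric Markov process started from $\nu$ is reversible.
\end{proof}

\begin{rem}\label{r:42}
In \cite{KO}, the function $\B$ of Theorem~\ref{t:21} is constructed as the limit of $\B_{r,s}$ in $L^{\hat p}(S_r\times\cS,\mu^{[1]})$. Our proof does not need this, but the argument of Lemma~\ref{l:44} also gives it. In this remark $\|\cdot\|_{N,r}$ and $\|\cdot\|_r$ denote $L^{\hat p}$-norms. The static parts of their (I3) and (I4) are
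\[
\lim_{p\to\infty}\sup_N\|\B^N_{r,s,p}-\B^N_{r,s}\|_{N,r}=0,\qquad
\gamma_s:=\limsup_{N\to\infty}\|\B^N-\B^N_{r,s}-\Bt\|_{N,r}\to0 .
\]
Condition \As{I1$'$} implies \eqref{:4c}, so $\mu^N\to\mu$ as before. Skorokhod's theorem, (c) and Fatou's lemma give
\[
\|\B_{r,s,p}-\B_{r,s',p}\|_r\le\liminf_{N\to\infty}\|\B^N_{r,s,p}-\B^N_{r,s',p}\|_{N,r}.
\]
Their cut-offs satisfy $\B_{r,s,p}\to\B_{r,s}$ wherever $x$ is not an atom of $\y$. Letting $p\to\infty$ yields $\|\B_{r,s}-\B_{r,s'}\|_r\le\gamma_s+\gamma_{s'}$, so $\{\B_{r,s}\}_s$ is a Cauchy sequence. The limits for different $r$ are consistent, because their $\B_{r,s}$ and $\B_{r+1,s}$ agree on $S_r\times\cS$.
\end{rem}

\section{Examples}\label{s:5}

The examples of \cite[Section 5]{KO} are the Airy$_\beta$ ($\beta=1,2,4$), Bessel and Ginibre point processes, and Gibbs measures with Ruelle-class potentials. In all of them $\sigma^N$ is the identity. Thus \As{H4} is trivial, and \As{J1} reads $\B^N=\frac12\dl^N$. The mean number of particles in $S_R$ is $O(R^{3/2})$, $O(R^{1/2})$, $O(R^2)$ and $O(R^d)$, respectively, so \As{J5$'$} holds.

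The remaining hypotheses, \As{H1$'$}, \As{H2}, \As{H3}, \As{J2$'$} and, for convergence of the whole sequence, \As{J6}, depend on the model. They are discussed in \cite[Section 5]{KO} and the papers cited there, and we do not reprove them.

For the Ginibre system \eqref{:1c}, for instance, one takes
\[
u^N=u=-2x,\qquad v^N=v=0,\qquad g^N=g=\frac{2(x-y)}{|x-y|^2},
\]
with radial $\chi_s$. Then \As{J2$'$}(1) is trivial, and \As{J2$'$}(2) follows from $\rho^{N,2}\le\pi^{-2}$. The substantial condition is \As{J2$'$}(3), which holds with $w(x)=2x$ \cite{O12}. Thus $u+w=0$ in \eqref{:dmu}, which explains why the confining force is absent from \eqref{:1d}.

\end{document}
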